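\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\def\hH{{H\!H}}
\def\bH{\mathbb H}
\def\bk{\Bbbk}
\def\cH{{\mathcal H}}
\def\cC{{\mathcal C}}
\def\cG{{\mathcal G}}
\def\vol{{\rm vol}}

\title{Rational BV-algebras in String Topology\\ and the Choice of a Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $M$ be a 1-connected closed manifold of dimension $m$. Over a field of characteristic zero, F\'elix and Thomas exhibited one BV-structure on $\hH^\ast(C^\ast(M);C^\ast(M))$ that is isomorphic to the loop homology of Chas and Sullivan. Every Calabi-Yau structure on $C^\ast(M)$ defines a BV-structure on this Hochschild cohomology. We prove that all of them give the loop homology if $M$ has positive weights, for instance if $M$ is formal, or if $M$ is rationally $(r-1)$-connected and $m<5r$. The constant 5 is optimal: we construct counterexamples for every $r\geq 2$ and every $m\geq 5r+8$. We also give a criterion that applies to any $M$.
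\end{abstract}

\section{Introduction}

Throughout, $\bk$ is a field of characteristic zero, $M$ is a 1-connected closed oriented manifold of dimension $m$, and $LM$ is its free loop space. The loop product and the rotation operator $\Delta$ of Chas and Sullivan \cite{CS} make $\bH_\ast(LM)=H_{\ast+m}(LM;\bk)$ a Batalin-Vilkovisky algebra (BV-algebra). The main theorem of F\'elix and Thomas \cite{FT} states that the Gerstenhaber algebra
$$\cG=\hH^\ast(C^\ast(M);C^\ast(M))$$
carries \emph{some} BV-structure for which it is isomorphic to $\bH_\ast(LM)$.

The product and the bracket of $\cG$ are canonical, but the BV-operator depends on a choice. By Jones \cite{J}, the $\cG$-module $\cH=\hH^\ast(C^\ast(M);C_\ast(M))$ is isomorphic to $H_\ast(LM)$, and the dual of Connes' boundary corresponds to $\Delta$. We call \emph{duality} a class $\theta\in\cH_m$ that generates $\cH$ freely and satisfies $\Delta\theta=0$. As shown by Menichi \cite{M1}, the formula
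$$\Delta_\theta(a)\cdot\theta=\Delta(a\cdot\theta)$$
then defines a BV-operator on $\cG$. Let $\cC$ be the cyclic cohomology of $C^\ast(M)$, with its natural maps $I:\cC_j\to\cH_j$ and $J:\cH_{j-1}\to\cC_j$, so that $\Delta=IJ$. A \emph{Calabi-Yau structure} is a class $\tau\in\cC_m$ such that $I\tau$ is a duality, and we write $\Delta_\tau$ for $\Delta_{I\tau}$.

Each model of $C^\ast(M)$ by a symmetric Frobenius algebra or a cyclic $A_\infty$-algebra supplies a Calabi-Yau structure. Conversely, each Calabi-Yau structure comes from a cyclic $A_\infty$-model \cite[Theorem 10.2.2]{KS}. F\'elix and Thomas use a commutative model, for which $\theta$ is the class $[M]$ of the constant loops. For other models, $\theta$ may have further components that cannot be seen on $H^\ast(M)$.

\vspace{3mm}\noindent{\bf Question 1.} {\it Is $(\cG,\Delta_\tau)$ isomorphic to $\bH_\ast(LM)$ for every Calabi-Yau structure $\tau$?}

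\vspace{2mm}
The later comparisons of Malm \cite{Ma} and of Naef and Willwacher \cite{NW} also use the duality given by the fundamental class. Over $\mathbb Z/2$ the choice is known to matter: for $S^2$, the Frobenius algebra $H^\ast(S^2)$ gives the wrong BV-algebra \cite{M2}, and Poirier and Tradler found another duality that gives the right one \cite{PT}. Related rigidity questions for compact Lie groups are studied in \cite{K}. To our knowledge, Question 1 has not been settled in characteristic zero.

The \emph{volume} of $\theta\in\cH_m$ is the scalar $\vol(\theta)$ such that $\theta$ projects to $\vol(\theta)[M]$ in $H_m(M)$. We put $\vol(\tau)=\vol(I\tau)$. An \emph{isotopy} is an $A_\infty$-automorphism of the commutative model whose linear part is the identity. We say that $M$ has \emph{positive weights} if the generators of its minimal Quillen model carry a second grading, by positive integers, that the differential preserves. Formal manifolds, coformal manifolds and homogeneous spaces have this property.

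\vspace{3mm}\noindent{\bf Theorem 1.} {\it Assume that one of the following conditions holds.
\begin{enumerate}
\item[(a)] $M$ has positive weights.
\item[(b)] For some $r\geq2$, $H^i(M;\bk)=0$ for $0<i<r$, and $m<5r$.
\end{enumerate}
Then for every Calabi-Yau structure $\tau$ there is an isomorphism of BV-algebras $(\cG,\Delta_\tau)\cong\bH_\ast(LM)$. Moreover, any two Calabi-Yau structures of the same volume are related by an isotopy. In case (a), the first assertion holds for every duality.}

\vspace{2mm}
Condition (b) covers all 1-connected closed manifolds of dimension at most 9. The second assertion says that the choice of $\tau$ also has no effect on the finer structures built from it, such as those of \cite{BR} and \cite{Co}. For a general manifold it is natural to ask:

\vspace{3mm}\noindent{\bf Question 2.} {\it Which dualities give the loop homology?}

\vspace{2mm}
Rescaling $\theta$ does not change $\Delta_\theta$, so we may normalize the volume.

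\vspace{3mm}\noindent{\bf Theorem 2.} {\it Let $\theta$ be a duality of volume 1.
\begin{enumerate}
\item If $\theta-[M]\in{\rm Im}\,\Delta$, then $(\cG,\Delta_\theta)\cong\bH_\ast(LM)$ as BV-algebras.
\item If $[M]\in{\rm Im}\,\Delta$, the converse holds.
\item In all cases, $(\cG,\Delta_\theta)\otimes\bH_\ast(LS^n)\cong\bH_\ast(L(M\times S^n))$ as BV-algebras, for every $n\geq2$.
\end{enumerate}}

The hypothesis in 2 holds whenever a commutative model of $M$ has a derivation that acts non-trivially on $H^m(M)$ (Lemma 1). Our last theorem shows that the answer to Question 1 is negative in general, and that the constant 5 in Theorem 1 cannot be increased.

\vspace{3mm}\noindent{\bf Theorem 3.} {\it Let $r\geq2$ and $m\geq5r+8$. There exist a 1-connected closed smooth $m$-manifold $M$, with $H^i(M;\mathbb Q)=0$ for $0<i<r$, and a Calabi-Yau structure $\tau$ of volume 1, such that the BV-algebras $(\cG,\Delta_\tau)$ and $\bH_\ast(LM)$ are not isomorphic.}

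\vspace{2mm}
Thus the phenomenon found by Menichi modulo 2 occurs over $\mathbb Q$, in every dimension $m\geq18$. Two points remain open. We do not settle the dimensions $5r\leq m\leq5r+7$, and we do not know whether the hypothesis in part 2 of Theorem 2 can be dropped.

The proofs rest on three propositions. The first adapts the method of Moser \cite{Mo}, which is also behind the Darboux theorem of \cite{KS}.

\vspace{3mm}\noindent{\bf Proposition 1.} {\it Two Calabi-Yau structures of the same volume are related by an isotopy if and only if their difference lies in ${\rm Im}\,J$. Two dualities of the same volume are related by an isotopy if and only if their difference lies in ${\rm Im}\,\Delta$.}

\vspace{3mm}\noindent{\bf Proposition 2.} {\it Under (a) or (b), every class of volume zero in $\cC_m$ lies in ${\rm Im}\,J$. Under (a), every duality comes from a Calabi-Yau structure.}

\vspace{2mm}
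Case (a) of Proposition 2 is known. It goes back to Goodwillie \cite{Go}, and it is the ``BV exactness'' of Kuribayashi, Naito, Wakatsuki and Yamaguchi \cite{KNWY}, who also found a space that is not BV exact. For Theorem 3 we need exactness to fail in a prescribed degree, above the dimension of the space. Write $b$ and $B$ for the Hochschild and Connes boundaries.

\vspace{3mm}\noindent{\bf Proposition 3.} {\it Let $r\geq2$ and $m\geq5r+8$. There exist
\begin{enumerate}
\item a finite dimensional commutative differential graded algebra $X$ over $\mathbb Q$, with $X^0=\mathbb Q$ and the rest of $X$ in degrees $r+1,\dots,m-r$,
\item a Hochschild cycle $\alpha=a_0[a_1]$ of $X$, of degree $m$, such that $B\alpha$ is a boundary,
\item a linear form $\varphi$ on the Hochschild complex of $X$, supported on the chains $a[a']$ of degree $m$, such that $\varphi b=0$, $\varphi B=0$ and $\varphi(\alpha)\neq0$.
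\end{enumerate}}

The construction starts from a non-zero cohomology class whose de Rham differential vanishes. This is a graded analogue of Reiffen's counterexample to the Poincar\'e lemma \cite{Re}. The invariant that separates the two BV-algebras in Theorem 3 is the existence of a dilation, in the sense of Seidel and Solomon \cite{SS}.

Section 2 fixes the notation. Section 3 contains the proofs of Proposition 1 and Theorem 2, and Section 4 those of Proposition 2 and Theorem 1. Proposition 3 and Theorem 3 are proved in Sections 5 and 6.

\section{Hochschild and cyclic cohomology}

\subsection{The complexes}

Let $A$ be a commutative differential graded algebra of finite type, with $A^0=\bk$ and $A^1=0$. Its normalized Hochschild complex is $C(A)=A\otimes T(s\bar A)$. The chain $a_0[a_1|\cdots|a_s]$ has \emph{length} $s$ and degree $\sum|a_i|-s$, which is at least $s$. The total differential $b$ raises the degree by 1. The operator $B$ lowers the degree by 1 and raises the length by 1.

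We use two standard facts (\cite{BV}, \cite[4.5 and 4.6]{Lo}).

\begin{enumerate}
\item[(H1)] There is a Hodge decomposition $C(A)=\bigoplus_{i\geq0}C^{(i)}$. Here $C^{(0)}=A$, the chains of length 1 lie in $C^{(1)}$, $b$ preserves each summand, and $B(C^{(i)})\subset C^{(i+1)}$.
\item[(H2)] The homology $\hH_\ast(A)$ of $C(A)$ is naturally a graded commutative algebra containing $H^\ast(A)$, and $B$ induces on it a derivation $\delta$ of square zero. If $A=(\bigwedge W,d)$ is a Sullivan algebra, then $\hH_\ast(A)$ is the cohomology of the algebra of forms $\bigwedge W\otimes\bigwedge\delta W$, in which $d\delta=-\delta d$.
\end{enumerate}

We grade the dual complex $C(A)^\vee$ by lower degrees. Its homology is $\cH=\hH^\ast(A;A^\vee)$, and $B^\vee$ induces $\Delta$. The cyclic cohomology $\cC$ is the homology of
$$\left(C(A)^\vee[[\hbar]],\ b^\vee+\hbar B^\vee\right),\qquad|\hbar|=-2.$$
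The map $I$ sets $\hbar=0$, and $J$ sends the class of $\zeta$ to the class of $B^\vee\zeta$. We have ${\rm Ker}\,J={\rm Im}\,I$. A linear form that vanishes on the images of $b$ and $B$ defines a class in $\cC$.

\vspace{3mm}\noindent{\bf Lemma 1.} {\it Let $E$ be a derivation of $A$ of degree 0 that commutes with $d$, and let $\varepsilon$ be a linear form on $A^n$ that vanishes on coboundaries. Then
$$\varepsilon_E(a_0[a_1])=\pm\varepsilon(a_0E(a_1)),$$
extended by zero in the other lengths, is a cycle of degree $n-1$ in $C(A)^\vee$. The form $B^\vee\varepsilon_E$ is supported in length 0, where it equals $\pm\varepsilon\circ E$.}

\vspace{2mm}\noindent{\bf Proof.} The form $\varepsilon_E$ is the composite of the cap product with the Hochschild cocycle $E$ and of the cycle $\varepsilon$. The last assertion holds because $B$ raises the length by 1 and $B(a)=1[a]$. \hfill$\square$

\subsection{Dualities and BV-structures}

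From now until the end of Section 4, $A$ is a Poincar\'e duality model of $M$ \cite{LS}. This is a finite dimensional commutative model, with $A^0=\bk$ and $A^1=0$, together with a form $\int:A^m\to\bk$ that vanishes on coboundaries and for which $\int aa'$ is a non-degenerate pairing. The objects $\cG$, $\cH$, $\cC$ and their structure maps are invariant under quasi-isomorphisms (\cite{FMT}, \cite{Lo}), so we compute them with $A$. We use lower degrees on $\cG$ as well.

Extended by zero in positive length, $\int$ vanishes on the images of $b$ and $B$. It defines a class $\tau_0\in\cC_m$, and $\theta_0=I\tau_0$ corresponds to $[M]$. The result of F\'elix and Thomas \cite[Theorem 1, Propositions 1 and 2]{FT} is that $\theta_0$ is a duality and that
\begin{equation}\label{ft}
(\cG,\Delta_{\theta_0})\cong\bH_\ast(LM)\quad\mbox{as BV-algebras.}
\end{equation}

Let $F^s\cG$ and $F^s\cH$ consist of the classes having a representative that vanishes in lengths less than $s$. These filtrations are multiplicative, and $a\mapsto a\cdot\theta_0$ identifies $F^s\cG_j$ with $F^s\cH_{j+m}$. Since $F^s\cH_j=0$ for $s>j$, they are finite in each degree. In particular $\cG_0=\bk\oplus F^1\cG_0$, and $F^1\cG_0$ is nilpotent.

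Every $\theta\in\cH_m$ is of the form $u\cdot\theta_0$, with $u\in\vol(\theta)+F^1\cG_0$. So the dualities are exactly the classes with $\Delta\theta=0$ and $\vol(\theta)\neq0$. For such a class,
$$\Delta_\theta(a)=u^{-1}\Delta_{\theta_0}(ua).$$
This operator has square zero. As $\Delta_{\theta_0}(u)=0$, it differs from $\Delta_{\theta_0}$ by the derivation $u^{-1}\{u,-\}$, so it generates the same bracket. Directly from the definition,
\begin{equation}\label{dil}
1\in{\rm Im}\,\Delta_\theta\iff\theta\in{\rm Im}\,\Delta.
\end{equation}

\subsection{Isotopies and Lie derivatives}

Let $\xi\in F^s\cG_{-1}$ with $s\geq2$, and represent it by a cocycle vanishing in lengths less than $s$. This cocycle is a coderivation of degree 0 of the bar construction of $A$. It commutes with the differential and lowers the length, so its exponential is an isotopy. Taking logarithms shows that every isotopy arises in this way.

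An isotopy acts on $\cG$ by an automorphism of Gerstenhaber algebras. It acts on $\cH$ and $\cC$ compatibly with $I$, $J$ and the module structure. For the exponential of $\xi$, these last two actions are $\exp(L_\xi)$, where $L_\xi$ is the Lie derivative. It satisfies $L_\xi F^p\cH\subset F^{p+s-1}\cH$.

The Cartan homotopy formula \cite{Ge} provides an operator $S_\xi$ on $C(A)^\vee$ such that
$$\hbar L_\xi=[\,b^\vee+\hbar B^\vee,\ \iota_\xi+\hbar S_\xi\,],$$
where $\iota_\xi$ induces the action of $\xi$ on $\cH$. The overall sign depends on conventions and can be absorbed by changing $\xi$ into $-\xi$. Apply the formula to a cycle $\tau=\theta+\hbar(\cdots)$. Since $\iota_\xi\theta$ is a $b^\vee$-cycle, dividing by $\hbar$ shows that $L_\xi\tau-B^\vee\iota_\xi\theta$ is a boundary. This gives the first of the two formulas below. The second is the coefficient of $\hbar$ in the Cartan formula.
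\begin{equation}\label{lie}
L_\xi\tau=J(\xi\cdot I\tau)\quad\mbox{for }\tau\in\cC,\qquad
L_\xi\theta=\Delta(\xi\cdot\theta)\quad\mbox{for }\theta\in{\rm Ker}\,\Delta.
\end{equation}

\section{Moving a duality by an isotopy}

\noindent{\bf Proof of Proposition 1.} We treat Calabi-Yau structures. For dualities, replace $J$ by $\Delta$ and $I$ by the identity.

Let $\xi\in F^s\cG_{-1}$ with $s\geq2$, and put $\zeta=\xi\cdot I\tau\in F^s\cH_{m-1}$. By (\ref{lie}), and since $L_\xi$ commutes with $J$,
\begin{equation}\label{exp}
\exp(L_\xi)\tau=\tau+J\zeta+J\zeta',\qquad
\zeta'=\sum_{p\geq2}\frac1{p!}L_\xi^{p-1}\zeta\ \in\ F^{s+1}\cH_{m-1}.
\end{equation}
So an isotopy changes $\tau$ by an element of $J(F^2\cH)$, and such an element has volume zero.

Conversely, suppose that $\tau'-\tau=J\zeta$ has volume zero. We first show that $\zeta$ can be chosen in $F^2$. By (H1), a representative of $\zeta$ is a sum of cycles $\zeta_0+\zeta_1+\zeta_2$, supported on $C^{(0)}$, on $C^{(1)}$ and on $\bigoplus_{i\geq2}C^{(i)}$ respectively. We have $\zeta_0=0$, because $A^{m-1}=0$. The form $B^\vee\zeta_1$ is supported on $A^m$, so it is a multiple of $\int$. The form $B^\vee\zeta_2$ vanishes on $A$. As $J\zeta$ has volume zero, it follows that $B^\vee\zeta_1=0$. We may therefore replace $\zeta$ by the class of $\zeta_2$, which lies in $F^2$.

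Now assume that $\tau'-\tau=J\zeta$ with $\zeta\in F^s\cH_{m-1}$ and $s\geq2$. Since $I\tau=u\cdot\theta_0$ for a unit $u$, there is $\xi\in F^s\cG_{-1}$ with $\xi\cdot I\tau=\zeta$. By (\ref{exp}), $\exp(L_\xi)\tau$ is a Calabi-Yau structure that differs from $\tau'$ by an element of $J(F^{s+1}\cH_{m-1})$. We repeat this step. The filtration is finite, so a finite composite of isotopies carries $\tau$ to $\tau'$. \hfill$\square$

\vspace{3mm}\noindent{\bf Proof of Theorem 2.} 1. By Proposition 1, there is an isotopy $g$ with $g\theta=\theta_0$. For $a\in\cG$,
$$g(\Delta_\theta a)\cdot\theta_0=g\Delta(a\cdot\theta)=\Delta(g(a)\cdot\theta_0).$$
So $g$ is an isomorphism from $(\cG,\Delta_\theta)$ to $(\cG,\Delta_{\theta_0})$, and (\ref{ft}) applies.

2. If $\theta_0\in{\rm Im}\,\Delta$, then by (\ref{ft}) and (\ref{dil}) the unit of $\bH_\ast(LM)$ lies in the image of the BV-operator. The same holds in any isomorphic BV-algebra. By (\ref{dil}) this gives $\theta\in{\rm Im}\,\Delta$, and hence $\theta-\theta_0\in{\rm Im}\,\Delta$.

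3. Part 1 can be read inside the BV-algebra $\bH_\ast(LM)$. It says that if $u-1\in\bH_0(LM)$ is nilpotent and lies in ${\rm Im}\,\Delta$, then the operators $u^{-1}\Delta u$ and $\Delta$ give isomorphic BV-algebras. Write $\theta=u\cdot\theta_0$. Lemma 1, applied to the degree derivation of $H^\ast(S^n)$, gives $\xi\in\bH_{-1}(LS^n)$ with $\Delta\xi=1$. In the BV-algebra
$$\bH_\ast(L(M\times S^n))=\bH_\ast(LM)\otimes\bH_\ast(LS^n)$$
we then have $u\otimes1-1=\Delta((u-1)\otimes\xi)$. It remains to apply part 1 to $M\times S^n$ and $u\otimes1$. \hfill$\square$

\section{Positive weights and high connectivity}

Let $R=(T(V),\partial)$ be the enveloping algebra of the minimal Quillen model of $M$. Thus $V_i=H_{i+1}(M)$ for $i\geq1$, and $\partial V$ consists of decomposable elements. Let $\bar R$ be the augmentation ideal, and put $R_\natural=\bar R/[R,R]$. Let $\Omega_\natural=R\otimes\delta V$ be the bimodule of non-commutative 1-forms modulo commutators. There is an exact sequence of complexes
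\begin{equation}\label{four}
0\to R_\natural\stackrel{\delta}{\longrightarrow}\Omega_\natural\stackrel{\beta}{\longrightarrow}\bar R\stackrel{\pi}{\longrightarrow}R_\natural\to0,\qquad\beta(w\,\delta v)=[w,v].
\end{equation}

The algebra $R$ is dual to the bar construction of a minimal $A_\infty$-model of $A$. This gives the following standard description, in positive degrees (\cite{Vi}, \cite[2.2 and 3.1]{Lo}). The space $\cH$ is the homology of the mapping cone of $\beta$, and $\cC_{j+1}=H_j(R_\natural)$. The maps $J$ and $I$ are induced by $\pi$ and $\delta$. Up to a non-zero factor, the volume of a class in $\cC_m$ is the coefficient of the top generator $v_{\rm top}\in V_{m-1}$.

In particular, the class of a cycle $f\in R_\natural$ lies in ${\rm Im}\,J$ as soon as
\begin{equation}\label{lift}
f=\pi(w)\quad\mbox{and}\quad\partial w=\beta(g)\quad\mbox{for some }w\in\bar R\mbox{ and some cycle }g\in\Omega_\natural.
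\end{equation}

\vspace{1mm}\noindent{\bf Lemma 2.} {\it Let $R=(T(V),\partial)$ be any tensor algebra with positive weights. Then $\delta$ has a retraction, and $\beta:\Omega_\natural\to[R,R]$ has a section $\sigma$, both of which commute with the differentials.}

\vspace{2mm}\noindent{\bf Proof.} Let $E$ be the derivation that multiplies each element by its weight. It commutes with $\partial$, so $w\,\delta v\mapsto\pi(wE(v))$ is a map of complexes $\Omega_\natural\to R_\natural$. Its composite with $\delta$ is $E$, which is invertible on $R_\natural$. Hence the sequence $0\to R_\natural\to\Omega_\natural\to[R,R]\to0$ splits. \hfill$\square$

\vspace{3mm}\noindent{\bf Proof of Proposition 2.} (a) If $w$ is any lift of a cycle $f$, then $\partial w\in[R,R]$, and $g=\sigma(\partial w)$ satisfies (\ref{lift}). So $J$ is onto. The splitting of Lemma 2 also shows that $I$ is injective. Therefore ${\rm Ker}\,\Delta={\rm Ker}\,J={\rm Im}\,I$, which is the second assertion.

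(b) By Poincar\'e duality, the generators other than $v_{\rm top}$ have degrees between $r-1$ and $m-r-1\leq4r-2$. Call such a generator \emph{low} if its degree is at most $3r-2$, and \emph{high} otherwise. Let $R'$ be the subalgebra generated by the low generators.

We claim that $R'$ has positive weights. A generator of degree at most $2r-2$ is a cycle, since its differential is decomposable of degree less than $2(r-1)$. If $v$ is any other low generator, then $\partial v$ is decomposable of degree at most $3r-3$, so it involves only generators of degree at most $2r-2$. Give a low generator of degree $i$ the weight $i$ if $i\leq2r-2$, and the weight $i-1$ otherwise. Then $\partial$ preserves weights, as claimed.

If $v$ is a high generator, then $\partial v$ is decomposable of degree at most $4r-3$. Each of its letters has degree at most $3r-2$, so $\partial v\in R'$.

Now let $f\in R_\natural$ be a cycle of degree $m-1$ and volume zero. It does not involve $v_{\rm top}$. Each of its cyclic words contains at most one high letter, because $2(3r-1)>m-1$. Rotating that letter to the end, we obtain a lift
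$$w=w_0+\sum_iw_iv_i,\qquad w_0,w_i\in R',$$
where the $v_i$ run over the high generators.

The cyclic words with exactly one high letter form a copy of $\bigoplus_iR'v_i$, and the component of $\partial f$ in this space is $\sum(\partial w_i)v_i$. So all the $w_i$ with $i\neq0$ are cycles, and $\partial w\in R'$. Since $\pi(\partial w)=0$, we have $\partial w\in[R',R']$. Let $\sigma$ be the section given by Lemma 2 for $R'$. Then $g=\sigma(\partial w)$ satisfies (\ref{lift}). \hfill$\square$

\vspace{3mm}\noindent{\bf Proof of Theorem 1.} By Propositions 2 and 1, two Calabi-Yau structures of the same volume are related by an isotopy. In particular $\tau$ is isotopic to $\vol(\tau)\tau_0$. As in the proof of Theorem 2, this isotopy identifies $\Delta_\tau$ with $\Delta_{\theta_0}$, and (\ref{ft}) applies. The last assertion follows from the second part of Proposition 2. \hfill$\square$

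\section{A closed Hochschild class that is not exact}

In this section we work over $\mathbb Q$ and prove Proposition 3. Put
$$D=m+1,\qquad\rho=r+1,\qquad e=\lceil\rho/2\rceil,\qquad n=D-2e.$$
The hypothesis $m\geq5r+8$ gives
\begin{equation}\label{num}
n\geq4\rho+3,\qquad\mbox{and hence}\qquad n-\rho\geq6e.
\end{equation}

\subsection{An algebra of rows and columns}

Consider the exterior algebra on generators of degree 1
$$y_i,\quad z_{il}\qquad(1\leq i\leq D,\ 1\leq l\leq D-1),$$
with $dz_{il}=0$ and $dy_i=z_{i1}z_{i2}$. We single out the following monomials of degree $D$:
$$\mbox{the \emph{rows} }\ y_iz_{i1}\cdots z_{i,D-1},\qquad\mbox{the \emph{columns} }\ z_{1l}\cdots z_{Dl}.$$
Any two of them have at most one generator in common.

Let $\varepsilon$ be the linear form equal to 1 on the rows and the columns, and to 0 on the other monomials. Each monomial in a coboundary contains $z_{i1}z_{i2}$ but not $y_i$, for some $i$. So $\varepsilon$ vanishes on coboundaries, and the elements $p$ such that $\varepsilon(pq)=0$ for all $q$ form a differential ideal. Let $P$ be the quotient by this ideal. In $P$, all rows and columns are equal to one cocycle $\mu$, with $\varepsilon(\mu)=1$.

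We call \emph{divisor} a product $c$ of distinct generators taken either from one column, or from $z_{i2},\dots,z_{i,D-1}$ for one $i$. The empty product is allowed. Let $c^\ast$ be the product of the remaining generators of that column or row, with the sign for which $cc^\ast=\mu$. Both $c$ and $c^\ast$ are cocycles, because in the case of a row $c^\ast$ contains $z_{i1}$, which kills $dy_i$.

The element $c^\ast\in P$ depends only on $c$. This is clear unless $c$ is a single generator $z$, which lies in one row and one column. The complement of $z$ in either of them has at least two letters, so it divides no other row or column. Therefore both complements pair to 1 with $z$ and to 0 with every other generator, and they are equal in $P$. The same argument shows that the complement of $z_{i1}$ in its row is $z_{i1}^\ast$.

\subsection{Logarithmic derivatives}

Adjoin an invertible cocycle $t$ of degree 2, and consider the subalgebra
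$$Y=\mathbb Q\oplus\left(P[t,t^{-1}]\right)^{\geq\rho}.$$
It is of finite type, and $Y^1=0$. The cocycle $\omega=\mu t^{-e}$ has degree $n$, and $[\omega]\neq0$ because $\mu$ is not a coboundary in $P$.

Let $c$ be a divisor. We say that $ct^j$ is \emph{admissible} if $\rho\leq|ct^j|\leq n-\rho$. In that case $\omega$ is the product of the two cocycles $ct^j$ and $c^\ast t^{-e-j}$ of $Y$. With the notation of (H2), we put
$$\ell(ct^j)=\delta(ct^j)\cdot c^\ast t^{-e-j}\ \in\ \hH_\ast(Y).$$
One should think of this class as $\omega\cdot\delta\log(ct^j)$. Suppose that $c$, $c'$ and $cc'$ are divisors. The Leibniz rule gives
\begin{equation}\label{leib}
\ell(cc't^{j+j'})=\ell(ct^j)+\ell(c't^{j'})
\end{equation}
whenever the three arguments are admissible. The Koszul signs are absorbed by the normalization $cc^\ast=\mu$.

\vspace{3mm}\noindent{\bf Lemma 3.} {\it There are classes $\eta$ and $\lambda(c)$ in $\hH_\ast(Y)$ such that
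$$\ell(ct^j)=\lambda(c)+j\eta$$
for all admissible $ct^j$. The class $\lambda(c)$ is the sum of the $\lambda(z)$ over the letters $z$ of $c$. For each column $l$,
$$\delta\omega+e\eta=\sum_{i=1}^D\lambda(z_{il}).$$}

\noindent{\bf Proof.} The power $t^j$ is admissible for $e\leq j\leq j_1$, where $j_1\geq3e$ by (\ref{num}). Put $\eta=\ell(t^{e+1})-\ell(t^e)$. For $e\leq j<j_1-e$, two applications of (\ref{leib}) to $t^{j+e+1}$ give $\ell(t^{j+1})-\ell(t^j)=\eta$. Hence
$$\ell(t^j)=\ell(t^e)+(j-e)\eta\qquad\mbox{for }e\leq j\leq j_1-e.$$
Take $j=2e$ and compare with $\ell(t^{2e})=2\ell(t^e)$. This gives $\ell(t^e)=e\eta$, so $\ell(t^j)=j\eta$ for $j\leq j_1-e$. For larger $j$, the same formula follows by applying (\ref{leib}) to $t^e\cdot t^{j-e}$.

Now fix a divisor $c$. The smallest admissible degree of $ct^j$ is at most $\rho+1\leq2e+1$, and the largest is at least $n-\rho-1\geq6e-1$. So the admissible $j$ form an interval whose ends are at distance at least $2e-1$. Every point of this interval is at distance at least $e$ from one of the ends. By (\ref{leib}), $\ell(ct^j)-j\eta$ takes the same value at any two points at distance at least $e$. It is therefore constant, and we call it $\lambda(c)$. We have $\lambda(1)=0$.

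To see that $\lambda(cc')=\lambda(c)+\lambda(c')$, apply (\ref{leib}) with the smallest admissible $j$ and $j'$. The product has degree at most $2\rho+2\leq n-\rho$, so it is admissible.

Finally, regard $\mu$ as the $l$-th column and choose $j$ with $\mu t^j$ admissible. Then
$$\delta\omega=\ell(\mu t^j)+\ell(t^{-e-j})=\lambda(\mu)-e\eta.$$
This is the last formula. \hfill$\square$

\vspace{3mm}
A row represents a Massey product, and so its first two letters $z$ are counted twice.

\vspace{3mm}\noindent{\bf Lemma 4.} {\it For each row $i$,
$$\delta\omega+e\eta=2\lambda(z_{i1})+2\lambda(z_{i2})+\sum_{l=3}^{D-1}\lambda(z_{il}).$$}

\noindent{\bf Proof.} Put $c=z_{i2}\cdots z_{i,D-1}$. Choose $j$ so that $z_{i1}t^j$ has degree $\rho$ or $\rho+1$, and put $j'=-e-3j$. Then $|ct^{j'}|=n+1-3|z_{i1}t^j|$, so $ct^{j'}$ is admissible by (\ref{num}).

Let $U=\bigwedge(x,x',x'',y,y')$ be the Sullivan algebra in which $x,x',x''$ are cocycles, $dy=xx'$ and $dy'=xx''$. We choose the degrees so that
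\begin{gather*}
x\mapsto z_{i1}t^j,\qquad x'\mapsto z_{i2}t^j,\qquad x''\mapsto ct^{j'},\\
y\mapsto y_it^{2j},\qquad y'\mapsto y_iz_{i3}\cdots z_{i,D-1}t^{j+j'}
\end{gather*}
defines a morphism $U\to Y$. Since $x$ has odd degree, $\tilde\omega=yxx''$ is a cocycle. Its image is $\omega$.

In the algebra of forms on $U$ we have
$$\delta\tilde\omega=\delta y\cdot dy'\pm y\,\delta(xx''),\qquad
d(\delta y\cdot y')=-\delta(xx')\cdot y'\pm\delta y\cdot dy'.$$
Eliminating $\delta y\cdot dy'$, we find that $\delta\tilde\omega$ is cohomologous to
$$\delta x\cdot\gamma+\delta x'\cdot\gamma'+\delta x''\cdot\gamma'',$$
where $\gamma=\pm x'y'\pm yx''$, $\gamma'=\pm xy'$ and $\gamma''=\pm yx$. This form is closed, and $\delta x,\delta x',\delta x''$ are closed and independent over $U$. So $\gamma,\gamma',\gamma''$ are cocycles.

The algebra $U$ has three gradings preserved by $d$. They count the letters $x$, $x'$ and $x''$, with $y$ counted as $xx'$ and $y'$ as $xx''$. The element $\tilde\omega$ has weights $(2,1,1)$. Contracting with the three corresponding derivations gives
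$$[x\gamma]=2[\tilde\omega],\qquad[x'\gamma']=[x''\gamma'']=[\tilde\omega].$$

In $Y$, the images of $\gamma,\gamma',\gamma''$ are scalar multiples of $z_{i1}^\ast t^{-e-j}$, $z_{i2}^\ast t^{-e-j}$ and $c^\ast t^{-e-j'}$. As $[\omega]\neq0$, the scalars are $2$, $1$ and $1$. Hence
$$\delta\omega=2\ell(z_{i1}t^j)+\ell(z_{i2}t^j)+\ell(ct^{j'}).$$
The result follows from Lemma 3, since $3j+j'=-e$. \hfill$\square$

\subsection{Proof of Proposition 3}

Put $\kappa=\delta\omega+e\eta$. Sum the formula of Lemma 4 over the $D$ rows, and regroup the terms by columns using Lemma 3. We obtain
$$D\kappa=2\kappa+2\kappa+(D-3)\kappa=(D+1)\kappa.$$
So $\kappa=0$, that is,
$$\delta\omega=-\ell(t^e)=-\delta(t^e)\cdot\mu t^{-2e}.$$

The cycle $\alpha=\omega[t^e]$ has degree $D-1=m$ and represents $\pm\,\omega\cdot\delta(t^e)$. The class $\delta(t^e)$ has odd degree, so its square is zero. Therefore
$$\delta[\alpha]=\pm\,\delta\omega\cdot\delta(t^e)=0.$$

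Extend $\varepsilon$ to $P[t,t^{-1}]$ by setting it equal to zero on $Pt^j$ for $j\neq0$, and restrict it to $Y$. Let $E$ be the derivation $t\,\partial/\partial t$, and let $\varphi=\varepsilon_E$. Since $\varepsilon\circ E=0$, Lemma 1 gives $\varphi b=0$ and $\varphi B=0$. Moreover,
$$\varphi(\alpha)=\pm\,\varepsilon(\omega\cdot et^e)=\pm e\neq0.$$

Finally, let $X=Y/Y^{>m-r}$. It remains to check that $\varphi$ descends to $C(X)$. Consider a chain $a_0[a_1]$ with $|a_0|+|a_1|=m+1$. If $|a_0|>m-r$, then $|a_1|\leq r$, and so $a_1=0$ in $\bar Y$. If $|a_1|>m-r$, then $a_0$ is a scalar, and $\varphi(a_0[a_1])=\pm a_0\,\varepsilon(Ea_1)=0$. Thus $X$, the image of $\alpha$ and the form $\varphi$ have the required properties. \hfill$\square$

\section{BV-structures that differ from the loop homology}

\noindent{\bf Proof of Theorem 3.} Take $X$, $\alpha$ and $\varphi$ as in Proposition 3. Let
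$$A=X\oplus X^\vee[-m]$$
be the square-zero extension of $X$ by its dual module, in which the dual of $X^i$ is placed in degree $m-i$. Let $\int:A^m\to\mathbb Q$ be evaluation at $1\in X$. Then $A$ is a finite dimensional commutative differential graded algebra with Poincar\'e duality in dimension $m$, and $A^i=0$ for $0<i<r$.

In the middle degree, $H^\ast(X)$ is a Lagrangian subspace of $H^\ast(A)$. So when 4 divides $m$, the intersection form is hyperbolic. We now use the realization theorem of Sullivan and Barge (\cite[Theorem 13.2]{Su}, \cite{Ba}), with zero Pontryagin classes. It states that a 1-connected rational Poincar\'e duality type of dimension $m\geq5$ is that of a 1-connected closed smooth manifold, provided that $m$ is not divisible by 4 or the intersection form is hyperbolic. Hence $A$ is a Poincar\'e duality model of such a manifold $M$. We rescale $\int$ to match the orientation, and extend scalars to $\bk$.

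Let $p:A\to X$ be the projection and $i:X\to A$ the inclusion, so that $p\circ i={\rm id}$. The form $p^\ast\varphi$ vanishes on the images of $b$ and $B$, and it vanishes in length 0. Therefore
$$\tau=\tau_0+[p^\ast\varphi]\in\cC_m$$
is a Calabi-Yau structure of volume 1.

The derivation of $A$ equal to $0$ on $X$ and to the identity on $X^\vee[-m]$ satisfies $\int\circ E=\int$. By Lemma 1, $\theta_0\in{\rm Im}\,\Delta$. By (\ref{ft}) and (\ref{dil}), the unit of $\bH_\ast(LM)$ lies in the image of the BV-operator.

On the other hand, $B(i_\ast\alpha)$ is a boundary, so every element of ${\rm Im}\,\Delta$ vanishes on $i_\ast\alpha$. Since $\alpha$ has length 1,
$$\langle I\tau,i_\ast\alpha\rangle=\varphi(\alpha)\neq0.$$
Thus $I\tau\notin{\rm Im}\,\Delta$, and by (\ref{dil}) the unit of $\cG$ does not lie in ${\rm Im}\,\Delta_\tau$. The two BV-algebras are not isomorphic. \hfill$\square$

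\vspace{3mm}\noindent{\bf Remark.} These two BV-algebras have the same underlying Gerstenhaber algebra. By Theorem 2, they become isomorphic after tensoring with $\bH_\ast(LS^2)$.

{\footnotesize
\begin{thebibliography}{KNWY}

\bibitem[Ba]{Ba} J. Barge, Structures diff\'erentiables sur les types d'homotopie rationnelle simplement connexes, Ann. Sci. \'Ecole Norm. Sup. 9 (1976).

\bibitem[BR]{BR} C. Brav and N. Rozenblyum, The cyclic Deligne conjecture and Calabi-Yau structures, arXiv:2305.10323.

\bibitem[BV]{BV} D. Burghelea and M. Vigu\'e-Poirrier, Cyclic homology of commutative algebras I, Lecture Notes in Math. 1318, Springer, 1988.

\bibitem[CS]{CS} M. Chas and D. Sullivan, String topology, arXiv:math/9911159.

\bibitem[Co]{Co} K. Costello, Topological conformal field theories and Calabi-Yau categories, Adv. Math. 210 (2007).

\bibitem[FMT]{FMT} Y. F\'elix, L. Menichi and J.-C. Thomas, Gerstenhaber duality in Hochschild cohomology, J. Pure Appl. Algebra 199 (2005).

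\bibitem[FT]{FT} Y. F\'elix and J.-C. Thomas, Rational BV-algebra in string topology, Bull. Soc. Math. France 136 (2008), arXiv:0705.4194.

\bibitem[Ge]{Ge} E. Getzler, Cartan homotopy formulas and the Gauss-Manin connection in cyclic homology, Israel Math. Conf. Proc. 7 (1993).

\bibitem[Go]{Go} T. Goodwillie, Cyclic homology, derivations, and the free loopspace, Topology 24 (1985).

\bibitem[J]{J} J. D. S. Jones, Cyclic homology and equivariant homology, Invent. Math. 87 (1987).

\bibitem[K]{K} Mukilraj K, BV rigidity in the string topology of compact Lie groups, arXiv:2610.04164.

\bibitem[KS]{KS} M. Kontsevich and Y. Soibelman, Notes on $A_\infty$-algebras, $A_\infty$-categories and non-commutative geometry, Lecture Notes in Phys. 757, Springer, 2009.

\bibitem[KNWY]{KNWY} K. Kuribayashi, T. Naito, S. Wakatsuki and T. Yamaguchi, A reduction of the string bracket to the loop product, Algebr. Geom. Topol. 24 (2024).

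\bibitem[LS]{LS} P. Lambrechts and D. Stanley, Poincar\'e duality and commutative differential graded algebras, Ann. Sci. \'Ecole Norm. Sup. 41 (2008).

\bibitem[Lo]{Lo} J.-L. Loday, Cyclic Homology, Grundlehren Math. Wiss. 301, Springer, 1992.

\bibitem[Ma]{Ma} E. Malm, String topology and the based loop space, arXiv:1103.6198.

\bibitem[M1]{M1} L. Menichi, Batalin-Vilkovisky algebra structures on Hochschild cohomology, Bull. Soc. Math. France 137 (2009), arXiv:0711.1946.

\bibitem[M2]{M2} L. Menichi, String topology for spheres, Comment. Math. Helv. 84 (2009).

\bibitem[Mo]{Mo} J. Moser, On the volume elements on a manifold, Trans. Amer. Math. Soc. 120 (1965).

\bibitem[NW]{NW} F. Naef and T. Willwacher, String topology and configuration spaces of two points, arXiv:1911.06202.

\bibitem[PT]{PT} K. Poirier and T. Tradler, A note on the string topology BV-algebra for $S^2$ with $\mathbb Z_2$ coefficients, arXiv:2301.05381.

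\bibitem[Re]{Re} H.-J. Reiffen, Das Lemma von Poincar\'e f\"ur holomorphe Differentialformen auf komplexen R\"aumen, Math. Z. 101 (1967).

\bibitem[SS]{SS} P. Seidel and J. Solomon, Symplectic cohomology and $q$-intersection numbers, Geom. Funct. Anal. 22 (2012).

\bibitem[Su]{Su} D. Sullivan, Infinitesimal computations in topology, Publ. Math. IH\'ES 47 (1977).

\bibitem[Vi]{Vi} M. Vigu\'e-Poirrier, Homologie de Hochschild et homologie cyclique des alg\`ebres diff\'erentielles gradu\'ees, Ast\'erisque 191 (1990).

\end{thebibliography}}

\end{document}
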